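\documentclass[a4paper,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,bbm}
\usepackage[a4paper,textheight=24cm,textwidth=17cm,top=3cm]{geometry}
\newcommand{\C}{\mathcal{C}}
\newcommand{\kk}{\mathbbm{k}}
\newcommand{\un}{\mathbbm{1}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Rb}{\mathsf{R}}
\newcommand{\Lb}{\mathsf{L}}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wdim}{d}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem*{theorem}{Theorem}

\title{A short proof of the invariance of the graded Douglas--Reutter state sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Starting from a spherical fusion 2-category graded by a 2-crossed module, Cellot constructs a state-sum invariant of closed 4-manifolds with a map to a homotopy 3-type. We give a short proof of its invariance, in the same generality. The proof rests on one statement: the state sum of a 4-ball depends only on its boundary. It uses no gauge transformations, no classification of homotopy classes of maps, and no colored version of Pachner's theorem.
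\end{abstract}

\maketitle

\section{Introduction}

\noindent A state sum turns categorical data into a manifold invariant by summing over the labelings of a triangulation. In dimension 3 the model is the invariant of Turaev--Viro and Barrett--Westbury \cite{TV,BW}. Gradings allow it to detect a map from the manifold to a homotopy 1-type \cite{TVi} or 2-type \cite{SV}. In dimension 4, Douglas and Reutter \cite{DR} built a state sum from a spherical fusion 2-category, and Cellot \cite{Ce} extended it to fusion 2-categories graded by a 2-crossed module $\sigma$.

The resulting scalar $\mathrm{HDR}_\C(W,g)$ is computed from a triangulation of a \emph{$\sigma$-manifold}, that is, of a closed oriented smooth 4-manifold $W$ with a class $g\in[W,B\sigma]$. Our purpose is to give a simpler proof of the main theorem of \cite{Ce}.

\begin{theorem}[Cellot]
Let $\C$ be a spherical $\sigma$-fusion 2-category with invertible dimensions. Then $\mathrm{HDR}_\C(W,g)$ depends only on the equivalence class of the $\sigma$-manifold $(W,g)$.
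\end{theorem}

See Theorem \ref{main} for the precise statement. The original proof works with colorings of triangulations by elements of $\sigma$. It constructs a gauge groupoid, identifies its components with $[W,B\sigma]$, extends colorings across Pachner moves by a long computation with Peiffer liftings, and writes the generating gauge transformations as sequences of colored moves. Independence of the chosen simple objects is a separate step, and the identities for the moves are left to be adapted from \cite{DR}.

We work with maps to $B\sigma$ instead. Call a \emph{decoration} such a map together with all the auxiliary choices needed to write the sum. Everything then follows from Theorem \ref{ball}:

\begin{theorem}[Ball Theorem]
The state sum of a decorated combinatorial 4-ball depends only on its decorated boundary.
\end{theorem}

To prove it, we join two balls by ordinary Pachner moves, passing through a ball with no interior vertex. Since $\pi_4(B\sigma)=0$, the decorations at the two ends extend over the whole sequence at once. We also prove the local identities. The $(3,3)$-move compares two expansions of one 2-morphism, and the other moves follow from it by cancelling a simplex. Apart from elementary algebraic and PL topology, we import only the formal calculus of spherical 2-categories (Section \ref{calculus}) and three classical theorems on triangulations (Section \ref{PL}). The Homotopy Classification Theorem and the Colored Pachner Theorem of \cite{Ce} are neither used nor reproved.

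Several ingredients are adapted from earlier work. The dimension formulas, the associahedral view of the $(3,3)$-move and the reordering isomorphisms originate in \cite{DR}, and graded dimension formulas appear in \cite[Section 6]{Ce}. Deriving moves from orthogonality relations goes back to \cite{TV,BW}; H\"ohn \cite{Ho} does so for a unitary 4-dimensional model, using positivity. Removing vertices in order to forget their order is a known device, see \cite{DPY}. Substitution of balls is used in \cite{Alt} to prove invariance under gauge transformations for crossed modules. Lemma \ref{approx} is a relative form of an approximation theorem of Faria Martins \cite{FM}, and our treatment of subdivisions follows \cite[Lemma 4.4]{Li}.

Sections \ref{S-col} and \ref{S-dim} concern colorings and dimensions. Section \ref{S-sum} defines the state sum, and Section \ref{S-moves} treats a single Pachner move. The two theorems are proved in Section \ref{S-proof}. Section \ref{S-order} supplies the proof of a lemma on reordering vertices. The ground ring $\kk$ is any nonzero commutative ring.

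\section{Colorings}\label{S-col}

\noindent We fix a 2-crossed module of groups $\sigma=(L\xrightarrow{\delta}E\xrightarrow{\partial}H,\ \omega)$ and write $\triangleright$ for the action of $E$ on $L$. The definitions in this section are those of \cite{FM} and \cite[Section 3]{Ce}.

\subsection{The fundamental 2-crossed module}\label{classes}
A \emph{complex} is a finite regular cell complex made of simplices glued along faces. Distinct simplices may have the same vertices. A complex $K$ is \emph{canonical} if each triangle $t$ has a distinguished vertex and contains a chosen disk meeting $\partial t$ only at that vertex. Let $K^-$ be the union of the 1-skeleton $K_1$ and the disks. Let $K^+$ be the complement of the open disks in $K_2$; it deformation retracts to $K_1$. The fundamental 2-crossed module $\Pi_3(K)$, based at the set of vertices, is
\[
\pi_3(K;K^-,K^+)\xrightarrow{d_2}\pi_2(K^-,K^-\cap K^+)\xrightarrow{d_1}\pi_1(K^+)=\pi_1(K_1).
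\]

\begin{lem}\label{exact}
If $K$ is a simplex, then $d_2$ is injective and its image is the kernel of $d_1$.
\end{lem}

\begin{proof}
In the exact sequence of the triad, the group preceding the source of $d_2$ is $\pi_3(K,K^+)\cong\pi_2(K^+)=0$. The map following $d_2$ has target $\pi_2(K,K^+)\cong\pi_1(K^+)$, and it is $d_1$.
\end{proof}

Order the vertices of $K$. An edge gives a path $\cl{ij}$. A \emph{pointing} of a triangle $i<j<k$ is a homotopy class of paths in its boundary from $i$ to the distinguished vertex. Transporting the suitably oriented disk along it gives a class $\cl{ijk}$ with $d_1\cl{ijk}=\cl{ik}\cl{jk}^{-1}\cl{ij}^{-1}$. By Lemma \ref{exact}, a tetrahedron $\tau$ with pointed faces has a unique class $\cl{ijkl}$ in $\Pi_3(\tau)$ with
\[
d_2\cl{ijkl}=\cl{ijl}\;{}^{\cl{ij}}\cl{jkl}\;\cl{ijk}^{-1}\cl{ikl}^{-1}.
\]

\subsection{Bifiltered maps}
The classifying space $B\sigma$ is a CW complex with one vertex whose 2-cells are divided as above. It satisfies $\pi_4(B\sigma)=0$ and comes with a morphism $\Pi_3(B\sigma)\to\sigma$. A map $\psi\colon K\to B\sigma$ is \emph{bifiltered} if it is cellular and sends $K^\pm$ into $(B\sigma)^\pm$. It then induces a morphism $\phi\colon\Pi_3(K)\to\sigma$, its \emph{coloring}.

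\begin{lem}\label{approx}
A map $K\to B\sigma$ that is bifiltered on a subcomplex $A$ is homotopic, relative to $A$, to a bifiltered map.
\end{lem}

\begin{proof}
Write $X=B\sigma$. We may assume that the map is cellular. The group $\pi_2(X_2,X^+)\cong\pi_2(X_2,X_1)$ is generated by the $\pi_1(X_1)$-translates of the chosen disks, so $\pi_2(X^-,X^-\cap X^+)$ surjects onto it. The restriction of the map to a triangle $t\notin A$ is therefore homotopic, as a based map of pairs into $(X_2,X^+)$, to a map into $(X^-,X^-\cap X^+)$. Put the latter on the disk of $t$, and put the homotopy of boundary loops on the rest of $t$. This changes the map on $t$ by a homotopy in $X_2$ relative to $\partial t$. Extend these homotopies cellularly over the higher simplices.
\end{proof}

\section{Dimensions in graded-fusion 2-categories}\label{S-dim}

\noindent Let $\C$ be a spherical $\sigma$-fusion 2-category over $\kk$, as defined in \cite[Sections 4 and 5]{Ce}. We list the properties we use and prove three summation formulas, which will serve for triangles, edges and vertices.

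\subsection{Gradings and semisimplicity}\label{rules}
Homogeneous objects, 1-morphisms and 2-morphisms have degrees in $H$, $E$ and $L$, multiplicative under $\otimes$, $\circ$ and vertical composition respectively. The operation $X\otimes-$ acts on degrees by $|X|$, and $f\circ-$ acts on degrees of 2-morphisms by $|f|\triangleright-$. Tensoring or whiskering on the right does not change degrees. The interchanger
\[
(X'\otimes g)\circ(f\otimes Y)\Rightarrow(f\otimes Y')\circ(X\otimes g)
\]
has degree $\omega(|f|,{}^{|X|}|g|)$. Nonzero $f\colon X\to Y$ and $\alpha\colon f\Rightarrow g$ satisfy $\partial|f|=|Y||X|^{-1}$ and $\delta|\alpha|=|g||f|^{-1}$.

We write $\Hom^l$ for the 2-morphisms of degree $l$. Isomorphisms and equivalences are understood to have degree $1$. A 1-morphism $s$ is \emph{simple} if $\Hom^1(s,s)=\kk$, and an object is simple if its identity is. The unit $\un$ is simple, and $\Hom^1$ vanishes between non-isomorphic simple 1-morphisms.

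For every $l\in L$, each 1-morphism is a finite direct sum of simple ones with inclusions of degree $l$. For every $e\in E$, each object is a finite direct sum of simple ones with inclusions of degree $e$. Being indecomposable, simple objects and 1-morphisms may be taken homogeneous. In each degree there are finitely many classes of simple objects, and at least one. There are finitely many classes of simple 1-morphisms with given source, target and degree. Sums over simple objects or 1-morphisms run over \emph{arbitrary} sets of representatives.

\subsection{Traces}\label{calculus}
Objects have duals $X^\#$ with folds $\ev_X\colon X\otimes X^\#\to\un$, and 1-morphisms have two-sided adjoints $f^*$. The units, counits, folds and cusps have degree $1$. We omit identity tensor factors from the notation. A 2-endomorphism of degree $1$ has a trace in $\kk$, and we put
\[
\dim f=\Tr(1_f),\qquad \dim X=\dim 1_X,\qquad \cl{\alpha,\beta}=\Tr(\alpha\cdot\beta).
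\]
We use three formal rules, which hold in spherical 2-categories without any semisimplicity assumption \cite[Sections 2.1--2.3]{DR}.

\begin{itemize}
\item[(R1)] String diagrams are invariant under planar isotopy, and $\Tr(\alpha)=\Tr(\alpha^*)$. Thus the trace of a closed diagram of total degree $1$ is invariant under isotopy in the 2-sphere. In particular, \emph{rotating} a strand by an adjunction preserves pairings.
\item[(R2)] Interchangers, drawn as crossings, are invertible, natural and compatible with composition. Thus parts of a diagram lying in different tensor factors slide across each other.
\item[(R3)] The \emph{bending} functors
\[
\Rb\colon\C(A,B\otimes X)\to\C(A\otimes X^\#,B),\qquad \Lb\colon\C(A,X\otimes B)\to\C(X^\#\otimes A,B),
\]
given by $\Rb(p)=\ev_X\circ(p\otimes X^\#)$ and $\Lb(p)=\ev_{X^\#}\circ(X^\#\otimes p)$, are equivalences and preserve traces. Moreover $\dim X^\#=\dim X$ and $\dim(X\otimes Y)=\dim X\dim Y$.
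\end{itemize}
In (R3), $\Rb$ preserves the back trace and $\Lb$ the front trace by the definitions of these traces, which agree by sphericality.

\begin{lem}\label{triangle}
Simple 1-morphisms have invertible dimension, and the pairing between the free modules $\Hom^l(F,G)$ and $\Hom^{l^{-1}}(G,F)$ is perfect. For all $l,m\in L$, composition is an isomorphism $\bigoplus_s\Hom^m(s,G)\otimes\Hom^l(F,s)\to\Hom^{ml}(F,G)$, and
\[
\sum_s\dim(s)\sum_\alpha\alpha\cdot\bar\alpha=1_F,\qquad \sum_s\dim(s)\rk\Hom^l(s,F)=\dim F.
\]
Here $s$ is simple, $\alpha$ runs over a basis of $\Hom^l(s,F)$, and $\bar\alpha$ runs over the dual basis.
\end{lem}

\begin{proof}
By (R3) it suffices to prove the first claim for $s$ with target $\un$. The modules $\Hom^1(1_\un,s\circ s^*)$ and $\Hom^1(s\circ s^*,1_\un)$ are free of rank one on the unit and the counit. So $1_\un$ is a summand of $s\circ s^*$, with inclusion and projection proportional to these generators. Their composite $\dim s$ is therefore invertible. Now decompose $F$ and $G$ into simple summands with inclusions of the appropriate degrees. The modules become sums of matrix modules indexed by $s$, and the pairing becomes $\dim s$ times the matrix trace pairing. The other claims follow.
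\end{proof}

\subsection{Weighted dimensions}
Two simple objects are \emph{connected} if there is a nonzero 1-morphism of degree $1$ between them. Let $n(X)$ count the classes of simple objects connected to $X$, and set
\[
\wdim(X)=\frac{n(X)}{\dim X}\sum_{s\colon X\to X,\ |s|=1}\dim(s)^2,\qquad D_h=\sum_{|X|=h}\frac{\dim X}{\wdim(X)},\qquad D=D_1.
\]
The scalar $D$ is the dimension of the neutral component of $\C$. We assume that $\C$ has \emph{invertible dimensions}, which means that $D$ and all the $\wdim(X)$ are invertible. For $g\colon Y\to X$, let $o(g)\colon1_Y\Rightarrow1_Y$ be the closed loop labeled $g$ with outer region $Y$.

\begin{lem}\label{edge}
Let $Y$ be homogeneous and $e\in E$. Summing over simple $X$ and simple $g\colon Y\to X$ of degree $e$, we have
\[
\sum_{X,g}\frac{\dim g}{\wdim(X)}\,o(g)=1_{1_Y}.
\]
\end{lem}

\begin{proof}
A loop with simple outer region is a scalar. Hence, for a composite through a simple object $Z$,
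\begin{equation}\label{mult}
\dim(v\circ u)=\dim u\dim v/\dim Z.
\end{equation}
So such composites of simple 1-morphisms are nonzero, and connectedness is an equivalence relation.

Suppose first that $Y$ is simple and $e=1$. For $X$ connected to $Y$, pick a simple $u\colon Y\to X$ of degree $1$. For simple $g\colon Y\to X$ and $s\colon X\to X$ of degree $1$, the multiplicity of $g$ in $s\circ u$ equals that of $s$ in $g\circ u^*$. Therefore $\sum_g\dim g\,\dim(g\circ u^*)=\sum_s\dim s\,\dim(s\circ u)$. By \eqref{mult} this reads $\sum_g\dim(g)^2=\dim Y\,\wdim(X)/n(X)$. Summing over $X$ gives
\begin{equation}\label{simplecase}
\sum_{X,g}\dim(g)^2/\wdim(X)=\dim Y.
\end{equation}

In general, decompose $Y$ into simple objects $Y_i$, with projections $p_i$ of degree $e$ and inclusions $q_i$. These are simple, and $q_i\cong p_i^*$ because $p_i\circ q_i\cong1$. The simple 1-morphisms $Y\to X$ of degree $e$ are the $g\circ p_i$ with $g\colon Y_i\to X$ simple of degree $1$. Since $1_Y\cong\bigoplus q_i\circ p_i$, it suffices to whisker the claimed identity with each $q_i$ and compare traces. By \eqref{mult} and \eqref{simplecase}, the left side gives $\sum_{X,g}\dim(g\circ p_i)\dim g/\wdim(X)=\dim p_i=\dim q_i$, as required.
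\end{proof}

\begin{lem}\label{vertex}
Let $Z$ be simple of degree $\partial(e)hk$. Summing over simple $X$, $Y$ and $f\colon X\otimes Y\to Z$ of degrees $h$, $k$ and $e$, we have
\[
\sum_{X,Y,f}\frac{\dim(f)^2}{\wdim(X)\wdim(Y)}=D\dim Z.
\]
\end{lem}

\begin{proof}
Replace $f$ by $\Rb(f^*)\colon Z\otimes Y^\#\to X$, and sum over $X$ and $f$ using the trace of Lemma \ref{edge}. The result is $D_k\dim Z$. Using $\Lb$ instead gives $D_h\dim Z$. Simple objects $Z$ exist in every degree, so $D_h=D_k$ for all $h$ and $k$.
\end{proof}

\section{The state sum}\label{S-sum}

\noindent We write the state sum of \cite[Sections 7 and 8]{Ce} using a total order on the vertices, and we allow a boundary.

\subsection{Decorations and states}\label{states}
A \emph{decoration} of a complex consists of a total order on its vertices, a canonical structure, a pointing of each triangle, a bifiltered map to $B\sigma$ with coloring $\phi$, and the following sets of \emph{labels}:
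\begin{itemize}
\item for each edge, representatives $[ij]$ of the simple objects of degree $\phi\cl{ij}$;
\item for each triangle and each labeling of its edges, representatives $[ijk]\colon[ij]\otimes[jk]\to[ik]$ of the simple 1-morphisms of degree $\phi\cl{ijk}$.
\end{itemize}
All of these data except the map extend freely from a subcomplex. Lemma \ref{approx} therefore gives:

\begin{lem}\label{extend}
Let $A$ be a decorated subcomplex of a complex $T$, and let $\psi\colon T\to B\sigma$ extend its map. Then the decoration extends to $T$, with a map homotopic to $\psi$.\qed
\end{lem}

A \emph{state} is a choice of a label for each edge and triangle. It assigns to a tetrahedron the module
\[
V(ijkl)=\Hom^{\phi\cl{ijkl}}\big([ikl]\circ[ijk],\ [ijl]\circ[jkl]\big)
\]
and its dual $\overline V(ijkl)$, which consists of the 2-morphisms of inverse degree in the opposite direction.

Degrees never need to be computed. Indeed, the rules of Section \ref{rules} make sense in any 2-crossed module, and by its axioms they preserve the relation $\delta|\alpha|=|g||f|^{-1}$. Apply them in $\Pi_3(\Delta)$ for a simplex $\Delta$, using the classes of Section \ref{classes} as degrees. A formal composite $F\Rightarrow G$ of structural 2-morphisms and elements of the modules of $\Delta$ then receives an element $w$ with $d_2w=|G||F|^{-1}$, and its degree in $\C$ is $\phi(w)$. By Lemma \ref{exact}, $w$ depends only on the words $F$ and $G$. So \emph{parallel composites have equal degrees, and closed diagrams have degree $1$}.

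\subsection{The 10j-symbols}
For a 4-simplex $01234$, put $P=[034]\circ[023]\circ[012]$ and $Q=[014]\circ[124]\circ[234]$. Elements $\alpha$, $\beta$, $\gamma$, $\zeta$, $\eta$ of $V(0123)$, $V(0134)$, $V(1234)$, $V(0234)$, $V(0124)$ give two composites
\begin{align*}
\lambda(\alpha,\beta,\gamma)&\colon P\overset{\alpha}{\Longrightarrow}[034]\circ[013]\circ[123]\overset{\beta}{\Longrightarrow}[014]\circ[134]\circ[123]\overset{\gamma}{\Longrightarrow}Q,\\
\mu(\zeta,\eta)&\colon P\overset{\zeta}{\Longrightarrow}[024]\circ[234]\circ[012]\Longrightarrow[024]\circ[012]\circ[234]\overset{\eta}{\Longrightarrow}Q,
\end{align*}
where the unlabeled arrow is the interchanger. Elements of the dual modules give composites $\bar\lambda,\bar\mu\colon Q\Rightarrow P$. The \emph{10j-symbol} of an oriented 4-simplex is the multilinear form $z_+=\cl{\lambda,\bar\mu}$ if its orientation agrees with the order, and $z_-=\cl{\mu,\bar\lambda}$ otherwise.

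\subsection{Amplitudes}
Let $N$ be a decorated complex made of oriented 4-simplices, in which each tetrahedron lies either in one 4-simplex, or in two that induce opposite orientations on it. The tetrahedra of the first kind and their faces form the boundary. All other simplices are interior. For a fixed state of the boundary, the \emph{amplitude} of $N$ is
\[
Z(N)=D^{-\#\{\text{interior vertices}\}}\sum_{\text{states}}\ \prod_{ij\text{ interior}}\wdim[ij]^{-1}\prod_{ijk\text{ interior}}\dim[ijk]\ \cdot\ \operatorname{contr}\Big(\bigotimes_{\text{4-simplices}}z_\pm\Big).
\]
The sum is over the states extending the given one, and $\operatorname{contr}$ sums over dual bases of $V(\tau)$ and $\overline V(\tau)$ for each interior tetrahedron $\tau$. So $Z(N)$ is a family of multilinear forms on the modules of the boundary, and is a scalar if $N$ is closed. The amplitude of a union is obtained from those of its pieces by the same weighted summation and contraction. In particular, it is unchanged if a piece is replaced by one with the same boundary and amplitude.

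\begin{lem}\label{reorder}
Exchange two consecutive vertices in the order of a decorated complex. One can choose new pointings and labels, simplex by simplex, so that the old and new states correspond bijectively, with the same weights $\wdim[ij]$ and $\dim[ijk]$. The modules of corresponding states are related by isomorphisms that preserve the pairings and the 10j-symbols of oriented 4-simplices.
\end{lem}

We postpone the proof to Section \ref{S-order}.

\subsection{Statement of the theorem}
Let $K$ be a smooth triangulation of a $\sigma$-manifold $(W,g)$. The colorings of $K$ used in \cite{Ce} are those whose geometric realization lies in $g$, that is, those induced by bifiltered maps in the class $g$. When the orders of the simplices come from a total order and the labels come from a simplicial skeleton, the formula for $\mathrm{HDR}_\C(W,g)$ is the formula for $Z(K)$.

The definition in \cite{Ce} also lets each simplex carry its own order and pointing. As part of that definition, the modules attached to different choices are canonically identified. For orders, one uses the isomorphisms of \cite[Lemma 4.2.4]{DR}, which we construct in the graded setting as Lemma \ref{reorder}. For pointings, one composes with an invertible 2-morphism between two versions of a triangle label. Both kinds of identification preserve weights, pairings and 10j-symbols. For the first kind this is Lemma \ref{reorder}. For the second, the 2-morphism and its inverse occur at the two ends of a strand and cancel. We may therefore give all simplices the choices induced by one decoration, and the sum is again $Z(K)$. So \cite[Theorem 2]{Ce} is the following statement.

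\begin{thm}\label{main}
Let $K$ and $K'$ be decorated smooth triangulations of closed oriented smooth 4-manifolds $W$ and $W'$, with maps in the classes $g$ and $g'$. If there is an orientation-preserving diffeomorphism $\varphi\colon W\to W'$ with $g'\circ\varphi=g$, then $Z(K)=Z(K')$.
\end{thm}

\section{Pachner moves}\label{S-moves}

\noindent In this section we show that the two sides of a Pachner move in a decorated 5-simplex have the same amplitude.

\subsection{Recoupling}
The construction of $\mu$ applies more generally. Take homogeneous 1-morphisms $u\colon A\to A'$, $v\colon B\to B'$, $F\colon A'\otimes B\to Y$ and $G\colon A\otimes B'\to Y$ between homogeneous objects. For a simple $s\colon A'\otimes B'\to Y$, the 2-morphisms $\zeta\colon F\Rightarrow s\circ v$ and $\eta\colon s\circ u\Rightarrow G$ compose through the interchanger to $\mu(\zeta,\eta)\colon F\circ u\Rightarrow G\circ v$.

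\begin{lem}\label{glue}
The map $\mu$ is an isomorphism from $\bigoplus_s\Hom^l(F,s\circ v)\otimes\Hom^m(s\circ u,G)$ onto the corresponding homogeneous component of $\Hom(F\circ u,G\circ v)$. If $\zeta',\eta'$ lie in the dual modules for $s'$, then
\begin{equation}\label{orth}
\cl{\mu(\zeta,\eta),\bar\mu(\zeta',\eta')}=\delta_{s,s'}\,\cl{\zeta,\zeta'}\cl{\eta,\eta'}/\dim s.
\end{equation}
\end{lem}

\begin{proof}
Rotate $v$, interchange $v^*$ with $u$, and rotate $u$. This identifies $\Hom(F\circ u,G\circ v)$ with $\Hom(F\circ v^*,G\circ u^*)$, and $\mu(\zeta,\eta)$ with the vertical composite $F\circ v^*\Rightarrow s\Rightarrow G\circ u^*$. Lemma \ref{triangle} gives the first claim. In the closed diagram for \eqref{orth}, the two crossings of $u$ and $v$ cancel by (R2). The part containing $\eta$, $\eta'$ and the strand $u$ is then a 2-morphism $s\Rightarrow s'$ of degree $1$, hence the scalar $\delta_{s,s'}\cl{\eta,\eta'}/\dim s$. What remains is $\cl{\zeta,\zeta'}$.
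\end{proof}

With $u=[012]$ and $v=[234]$, the lemma expands $\lambda$ in the basis formed by the $\mu(\zeta,\eta)$:
\begin{equation}\label{recouple}
\lambda(\alpha,\beta,\gamma)=\sum_{[024]}\dim[024]\sum_{\zeta,\eta}z_+(\alpha,\beta,\gamma,\bar\zeta,\bar\eta)\,\mu(\zeta,\eta).
\end{equation}

\subsection{Cancelling a simplex}

\begin{lem}\label{cancel}
Take two oppositely oriented copies of a decorated simplex $01234$.
\begin{enumerate}
\item If they are glued along the three tetrahedra containing the edge $13$, the amplitude is the form \eqref{orth}, where $s$ and $s'$ label the two copies of $024$.
\item If they are glued along the four tetrahedra containing the vertex $1$, the amplitude is the pairing of $V(0234)$ with $\overline V(0234)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) It suffices to show that $\xi=\mu(\zeta,\eta)$ satisfies
\[
\xi=\sum_{[13],[123],[013],[134]}\frac{\dim[123]\dim[013]\dim[134]}{\wdim[13]}\sum_{\alpha,\beta,\gamma}\cl{\xi,\bar\lambda(\bar\alpha,\bar\beta,\bar\gamma)}\,\lambda(\alpha,\beta,\gamma),
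\]
since pairing with $\bar\mu(\zeta',\eta')$ then gives the claim. Fix $[13]$ and $g=[123]$. Rotating $g$ turns $\alpha$ and $\gamma$ into 2-morphisms
\[
\alpha\colon[023]\circ[012]\circ g^*\Rightarrow[013],\qquad\gamma\colon[134]\Rightarrow[124]\circ[234]\circ g^*.
\]
Then $\lambda(\alpha,\beta,\gamma)$ is obtained from $\gamma\cdot\beta\cdot\alpha\colon P\circ g^*\Rightarrow Q\circ g^*$ by closing the strand $g^*$. Resolve the identities of the source of $\alpha$ and of the target of $\gamma$ by Lemma \ref{triangle}; only labels of the prescribed degrees can occur. We get
\[
\xi\circ1_{g^*}=\sum_{[013],[134]}\dim[013]\dim[134]\sum_{\alpha,\gamma}\gamma\cdot\big(\bar\gamma\cdot(\xi\circ1_{g^*})\cdot\bar\alpha\big)\cdot\alpha.
\]
The middle factor lies in $V(0134)$. By (R1), its coefficient on a basis vector $\beta$ is $\cl{\xi,\bar\lambda(\bar\alpha,\bar\beta,\bar\gamma)}$. Now close the strand $g^*$, so that the left side becomes $\xi\circ o(g)$. Multiply by $\dim g/\wdim[13]$ and sum over $[13]$ and $g$ using Lemma \ref{edge}.

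(2) Contract the tetrahedron $0124$ in (1). The amplitude is $\cl{\zeta,\zeta'}$ times
\[
\frac1{D\dim[024]}\sum\frac{\dim[012]\dim[124]\dim[014]}{\wdim[01]\wdim[12]\wdim[14]}\,\rk V(0124),
\]
summed over the six labels containing the vertex $1$. We perform the weighted sums in turn. By Lemma \ref{triangle}, the sum over $[014]$ gives $\dim([024]\circ[012]\circ[124]^*)$. By Lemma \ref{edge}, the sum over $[14]$ and $[124]$ turns this into $\dim([024]\circ[012])=\dim[024]\dim[012]/\dim[02]$. By Lemma \ref{vertex}, the remaining sum is $D\dim[024]$.
\end{proof}

\subsection{The three moves}

\begin{lem}\label{pachner}
Divide the facets of a decorated 5-simplex into two nonempty sets, with unions $I$ and $J$. Orient $I$ and $J$ so that they have the same oriented boundary. Then $Z(I)=Z(J)$.
\end{lem}

\begin{proof}
Let $\kappa_i$ be the facet of $012345$ opposite $i$. By Lemma \ref{reorder} we may reorder the vertices. After exchanging $I$ and $J$ if necessary, we may thus assume that $I$ is $\kappa_1\cup\kappa_3\cup\kappa_5$, $\kappa_1\cup\kappa_3$ or $\kappa_1$. Each division is preserved by some transposition, so we may also assume that the simplices of $I$ are positively oriented.

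\emph{The $(3,3)$-move.} A triangulation of the hexagon $012345$ defines a 1-morphism $[01]\otimes\dots\otimes[45]\to[05]$, up to interchangers. An element of $V(ijkl)$, which we abbreviate to $(ijkl)$, flips a diagonal of the quadrilateral $ijkl$. Flips in quadrilaterals with disjoint interiors commute, by the interchange law and (R2). Listing the flips in the order in which they are applied, consider
\[
\xi=(0123)(0134)(1234)(0145)(1245)(2345).
\]
Write $\leadsto$ for an expansion by \eqref{recouple}. Expanding in $\kappa_5$, $\kappa_3$, $\kappa_1$ successively gives
\begin{align*}
\xi&\leadsto(0234)(0124)(0145)(1245)(2345)\leadsto(0234)(0245)(0125)(2345)\\
&=(0234)(0245)(2345)(0125)\leadsto(0345)(0235)(0125).
\end{align*}
Commuting $(1234)$ with $(0145)$ and expanding in $\kappa_0$, $\kappa_2$, $\kappa_4$ gives
\begin{align*}
\xi&\leadsto(0123)(0134)(0145)(1345)(1235)\leadsto(0123)(0345)(0135)(1235)\\
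&=(0345)(0123)(0135)(1235)\leadsto(0345)(0235)(0125).
\end{align*}
The products $(0345)(0235)(0125)$ of basis vectors, for all $[035]$ and $[025]$, are linearly independent. To see this, apply Lemma \ref{glue} with $u=[023]\circ[012]$ and $v=[345]$, and then with $u=[012]$ and $v=[235]$. Their coefficients in the two expansions are $\dim[025]\dim[035]$ times $Z(I)$ and $Z(J)$ respectively. Hence $Z(I)=Z(J)$.

\emph{The $(2,4)$-move.} Glue a negatively oriented copy of $\kappa_5=01234$ to both sides of the $(3,3)$-move, along the tetrahedra containing $13$. One side becomes $\kappa_0\cup\kappa_2\cup\kappa_4\cup\kappa_5$. On the other side, Lemma \ref{cancel}(1) cancels the two copies of $\kappa_5$, together with the sum over $[024]$ and its weight. This leaves $Z(\kappa_1\cup\kappa_3)$.

\emph{The $(1,5)$-move.} Glue a negatively oriented copy of $\kappa_3=01245$ to both sides of the $(2,4)$-move, along the tetrahedra containing $1$, and apply Lemma \ref{cancel}(2).
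\end{proof}

\section{Proof of Theorem \ref{main}}\label{S-proof}

\noindent From here on, the only input from $\C$ is Lemma \ref{pachner}.

\subsection{Results from PL topology}\label{PL}
We use the following classical theorems.
\begin{itemize}
\item (Newman, see \cite[Theorem 3.8]{Li}.) In a combinatorial sphere, the complement of the open star of a vertex is a combinatorial ball.
\item (Pachner \cite{Pa}, in the relative form of Casali \cite{Ca}.) A combinatorial ball can be transformed into the cone on its boundary by Pachner moves that leave the boundary unchanged.
\item (Whitehead \cite{Wh}.) If $a\colon|K|\to W$ and $a'\colon|K'|\to W$ are smooth triangulations of a closed manifold, then $K$ and $K'$ are combinatorial manifolds, and $a'^{-1}a$ is homotopic to a simplicial isomorphism between subdivisions.
\end{itemize}

\subsection{Balls}

\begin{thm}[Ball Theorem]\label{ball}
If two decorated oriented combinatorial 4-balls $B$ and $B'$ have the same decorated oriented boundary $S$, then $Z(B)=Z(B')$.
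\end{thm}

\begin{proof}
The map $S\to B\sigma$ is null-homotopic, so by Lemma \ref{extend} the decoration of $S$ extends to a cone $v*S$. It suffices to compare each ball with this cone, so we assume $B=v*S$.

Pick a vertex $w$ of $S$, and let $S_w$ be the complement of its open star. By Newman's theorem, $B_0=w*S_w$ is a combinatorial 4-ball. Its boundary is $S$, and it has no interior vertex. By the relative Pachner theorem, some sequence of moves fixing $S$ leads from $B$ to $B_0$ and then to $B'$.

Starting from $B$, attach a 5-simplex for each move, along the part that the move removes. The resulting complex $T$ contains every ball of the sequence. Each simplex of $B$ outside $S$ contains $v$, and $v$ has been removed by the time $B_0$ is reached. Therefore $B\cap B'=S$ in $T$, and the two decorations combine to a decoration of the 4-sphere $B\cup B'$, the two orders being merged in any way.

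Since $\pi_4(B\sigma)=0$, the map on this sphere is null-homotopic, so it extends to $T$. By Lemma \ref{extend}, the decoration extends to $T$. Every move now takes place in a decorated 5-simplex, and preserves the amplitude by Lemma \ref{pachner}.
\end{proof}

\subsection{The choice of decoration}
Let $K$ be a closed oriented combinatorial 4-manifold, with two decorations whose maps are homotopic. Enumerate its vertices as $x_1,\dots,x_n$. The usual prism triangulation of $|K|\times[0,1]$ contains, for $0\leqslant r\leqslant n$, a copy $K(r)$ of $K$ with vertices $(x_i,1)$ for $i\leqslant r$ and $(x_i,0)$ for $i>r$.

Place the two decorations on $K(0)$ and $K(n)$, and extend them over the prism by the homotopy and Lemma \ref{extend}. The decorated complexes $K(r-1)$ and $K(r)$ coincide outside the open star of $x_r$, and the closed star is a ball. By Theorem \ref{ball} they have the same amplitude. Thus $Z(K)$ depends on the decoration only through the homotopy class $g$ of its map. We write it $Z(K,g)$.

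\subsection{The choice of triangulation}
Suppose that two triangulations of $|K|$ coincide outside the interior of a combinatorial 4-ball. By Lemma \ref{extend}, they have decorations in the class $g$ that also coincide there. By Theorem \ref{ball}, $Z(-,g)$ takes the same value on both. This applies to a stellar subdivision, and hence shows that barycentric subdivision preserves $Z(K,g)$.

Let $K'$ be any subdivision of $K$. For $0\leqslant r\leqslant4$, let $K^r$ agree with $K'$ on the $r$-skeleton of $K$, and extend it over the higher simplices by coning from their barycenters, in order of increasing dimension. Then $K^0$ is the barycentric subdivision and $K^4=K'$.

For an $r$-simplex $s$ of $K$, let $\Lambda_s$ be the complex spanned by the barycenters of chains of simplices strictly containing $s$. It is isomorphic to the barycentric subdivision of the link of $s$, so $s*\Lambda_s$ is a PL 4-ball. These balls cover $|K|$ and have disjoint interiors. They are triangulated by both $K^{r-1}$ and $K^r$, which agree on their boundaries $\partial s*\Lambda_s$. Changing one ball at a time gives $Z(K^{r-1},g)=Z(K^r,g)$. Hence $Z(K,g)=Z(K',g)$.

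Finally, let $K$ and $K'$ be as in Theorem \ref{main}. By Whitehead's theorem, $\varphi$ is homotopic to an isomorphism between subdivisions of $K$ and $K'$. This isomorphism preserves the orientations and pulls $g'$ back to $g$. So $Z(K,g)=Z(K',g')$, which proves Theorem \ref{main}.\qed

\section{Proof of Lemma \ref{reorder}}\label{S-order}

\noindent Let $u<v$ be the vertices to be exchanged. Only the simplices containing both are affected. Put $X=[uv]$. The letters $a,a'$ denote vertices before $u$, and $b,b'$ denote vertices after $v$. Write $p_a=[auv]^*\colon[av]\to[au]\otimes X$.

\subsection{Edges and triangles}
Choose the pointings for which $\cl{avu}=\cl{auv}^{-1}$ and $\cl{vub}={}^{\cl{vu}}\cl{uvb}^{-1}$, and set
\[
[vu]=X^\#,\qquad[avu]=\Rb(p_a),\qquad[vub]=\Lb([uvb]^*).
\]
By (R1) and (R3), these run over representatives of the required degrees and have the same dimensions as the old labels. Moreover, $f\mapsto\Lb(\Rb(f)^*)$ is a dimension-preserving bijection between the classes of simple 1-morphisms $X\to Y$ and $X^\#\to Y^\#$ of degree $1$. Hence $\wdim(X^\#)=\wdim(X)$.

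\subsection{Tetrahedra}
For $aa'uv$, rotate the two strands containing $uv$ and apply $\Rb$, moving $\ev_X$ past $[aa'u]$ by an interchanger:
\[
V(aa'uv)\cong\Hom\big([aa'u]\circ p_{a'},\ p_a\circ[aa'v]\big)\cong\Hom\big([aa'u]\circ[a'vu],\ [avu]\circ[aa'v]\big)=\overline V(aa'vu).
\]
In the same way, $\Lb$ gives $V(uvbb')\cong\overline V(vubb')$.

For $auvb$, put $T_a=[uvb]\circ p_a$ and $T_a'=[avu]\circ[vub]^*$. In $T'_a$, use interchangers to move $p_a$ to the source end and $[uvb]$ to the target end. Between them remains the zigzag $(\ev_X\otimes X)\circ(X\otimes\ev_{X^\#}^*)$, which the cusp removes. This defines an isomorphism $\theta_a\colon T'_a\Rightarrow T_a$, natural in both $p_a$ and $[uvb]$. Together with rotations it gives
\[
V(auvb)\cong\Hom\big([avb],\ [aub]\circ T_a\big)\cong\Hom\big([avb],\ [aub]\circ T'_a\big)\cong\overline V(avub).
\]
Here each $\Hom$ stands for one homogeneous component, and the degrees match by Section \ref{states}. We treat the dual modules in the same way, with all 2-morphisms reversed. Pairings are preserved by (R1) and (R3), since the interchangers and $\theta_a$ cancel against their inverses.

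\subsection{4-simplices}
The exchange reverses the sign of a 4-simplex containing $uv$. We check that $z_+$ becomes $z_-$; reversing the arrows shows that $z_-$ becomes $z_+$. An arrow marked $\tau$ or $\overline\tau$ stands for an element of $V(\tau)$ or $\overline V(\tau)$, rotated as above.

For the order $0,1,2,u,v$, rule (R1) expresses $z_+$ as the trace of
\begin{align*}
[02u]\circ[012]\circ p_2&\xrightarrow{012u}[01u]\circ[12u]\circ p_2\xrightarrow{12uv}[01u]\circ p_1\circ[12v]\xrightarrow{01uv}p_0\circ[01v]\circ[12v]\\
&\xrightarrow{\overline{012v}}p_0\circ[02v]\circ[012]\xrightarrow{\overline{02uv}}[02u]\circ p_2\circ[012],
\end{align*}
followed by the interchanger. Apply $\Rb$. This preserves the trace and, by (R2), replaces each $p_a$ by $[avu]$ and each element by its image under the isomorphisms above. The result is a cyclic permutation of $\bar\lambda\cdot\mu$ for the order $0,1,2,v,u$, so its trace is $z_-$.

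For the order $0,1,u,v,4$, rule (R1) expresses $z_+$ as the trace of
\begin{align*}
[0v4]\circ[01v]&\xrightarrow{01v4}[014]\circ[1v4]\xrightarrow{1uv4}[014]\circ[1u4]\circ T_1\xrightarrow{\overline{01u4}}[0u4]\circ[01u]\circ T_1\\
&\xrightarrow{\ \rho\ }[0u4]\circ T_0\circ[01v]\xrightarrow{\overline{0uv4}}[0v4]\circ[01v].
\end{align*}
Here $\rho$ is the crossing of $[01u]$ with $[uv4]$, followed by the element $\alpha\colon[01u]\circ p_1\Rightarrow p_0\circ[01v]$ of $V(01uv)$. The symbol $z_-$ for the order $0,1,v,u,4$ is the trace of the same composite with $T'_a$ and $\rho'$ in place of $T_a$ and $\rho$, where $\rho'$ is $\Rb(\alpha)$ followed by the crossing of $[01v]$ with $[vu4]^*$. By (R2), $\alpha$ slides through the interchangers that define $\theta$, and the strand $[01u]$ slides across the cusp. Thus $\theta_0\cdot\rho'=\rho\cdot\theta_1$, and the two traces agree.

The orders $u,v,2,3,4$ and $0,u,v,3,4$ are the mirror images of these two. For the first, apply $\Lb$ instead of $\Rb$. For the second, slide the element of $V(uv34)$ through $\theta$, using naturality in $[uvb]$ instead of $p_a$.\qed

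\begin{thebibliography}{DPY15}

\bibitem[Alt26]{Alt} \emph{2-group equivariant Alterfold TQFT}, preprint, arXiv:2612.20849 (2026).

\bibitem[BW96]{BW} J. W. Barrett and B. W. Westbury, \emph{Invariants of piecewise-linear 3-manifolds}, Trans. Amer. Math. Soc. 348 (1996), 3997--4022.

\bibitem[Cas95]{Ca} M. R. Casali, \emph{A note about bistellar operations on PL-manifolds with boundary}, Geom. Dedicata 56 (1995), 257--262.

\bibitem[Cel26]{Ce} M. Cellot, \emph{Graded-fusion 2-categories and quantum homotopy invariants of 4-manifolds}, arXiv:2608.20959 (2026).

\bibitem[DPY15]{DPY} A. L. Dougherty, H. Park and D. N. Yetter, \emph{On 2-dimensional Dijkgraaf--Witten theory with defects}, arXiv:1507.00941 (2015).

\bibitem[DR18]{DR} C. L. Douglas and D. J. Reutter, \emph{Fusion 2-categories and a state-sum invariant for 4-manifolds}, arXiv:1812.11933 (2018).

\bibitem[FM11]{FM} J. Faria Martins, \emph{The fundamental 2-crossed complex of a reduced CW-complex}, Homology Homotopy Appl. 13 (2011), 129--157.

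\bibitem[H\"oh26]{Ho} G. H\"ohn, \emph{Exotic smooth structure detected by a four-dimensional state sum}, arXiv:2612.00066 (2026).

\bibitem[Lic99]{Li} W. B. R. Lickorish, \emph{Simplicial moves on complexes and manifolds}, Geom. Topol. Monogr. 2 (1999), 299--320.

\bibitem[Pac91]{Pa} U. Pachner, \emph{P.L. homeomorphic manifolds are equivalent by elementary shellings}, European J. Combin. 12 (1991), 129--145.

\bibitem[SV23]{SV} K. S\"ozer and A. Virelizier, \emph{Monoidal categories graded by crossed modules and 3-dimensional HQFTs}, Adv. Math. 428 (2023), 109155.

\bibitem[TV12]{TVi} V. Turaev and A. Virelizier, \emph{On 3-dimensional homotopy quantum field theory, I}, Internat. J. Math. 23 (2012), 1250094.

\bibitem[TV92]{TV} V. G. Turaev and O. Ya. Viro, \emph{State sum invariants of 3-manifolds and quantum 6j-symbols}, Topology 31 (1992), 865--902.

\bibitem[Whi40]{Wh} J. H. C. Whitehead, \emph{On $C^1$-complexes}, Ann. of Math. 41 (1940), 809--824.

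\end{thebibliography}

\end{document}
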